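\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title[Slow traveling waves for the Allen-Cahn equation]{Slow traveling waves for the Allen-Cahn equation in cylinders with arbitrary cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Coti Zelati proved that the Allen-Cahn equation in a cylinder has waves of every subcritical speed joining the positive steady state to zero, provided that zero has exactly one unstable direction on the cross section. We show that if zero has $m$ unstable directions, then at every speed at least $m$ pairs of steady states are joined to zero, with no further hypothesis. The positive state is among them if the cross section is any interval or ball. For general cross sections this is false, and we construct a counterexample in each dimension $N\ge3$.
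\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_y\subset\R^{N-1}$ be a bounded domain of class $C^{2,\alpha}$, and denote by $(\xi,y)$ the points of the cylinder $\Omega:=\R\times\Omega_y$. We study traveling waves of the Allen-Cahn equation
\begin{equation}\label{ac}
u_t=u_{\xi\xi}+\Delta_yu+f(u),\qquad u\vert_{\partial\Omega}=0,\qquad f(u):=u-u^3.
\end{equation}
In the variable $x=\xi-ct$, a wave of speed $c>0$ satisfies
\begin{equation}\label{te}
u_{xx}+cu_x+\Delta_yu+f(u)=0,\qquad u\vert_{\partial\Omega}=0.
\end{equation}
The solutions which do not depend on $x$ will be called \emph{steady states}. They are the critical points in $H^1_0\cap L^4(\Omega_y)$ of
\[
J[v]:=\int_{\Omega_y}\Bigl(\frac12\abs{\nabla_yv}^2+F(v)\Bigr)dy,\qquad F(v):=-\frac{v^2}2+\frac{v^4}4.
\]
A \emph{front from $v$ to $0$} is a bounded solution of \eqref{te} which tends to the steady state $v$ as $x\to-\infty$ and to $0$ as $x\to+\infty$, uniformly in $y$.

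Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta_y$, with orthonormal eigenfunctions $\varphi_j$. We assume $\lambda_1<1$. There is then exactly one positive steady state $u_+$, and it minimizes $J$. Set
\[
c_*:=2\sqrt{1-\lambda_1},\qquad m:=\#\{j:\lambda_j<1\},
\]
and let $\mu(v)$ be the lowest Dirichlet eigenvalue of $-\Delta_y-f'(v)$.

Chen and Coti Zelati \cite{CCZ} obtained two results for $0<c<c_*$. If $\lambda_2\ge1$, in which case no steady state changes sign, there is a front from $u_+$ to $0$. If $J$ has finitely many critical points, there is a wave joining some two of them. Our first theorem contains both statements and needs neither hypothesis.

\begin{theorem}\label{main}
Let $\Omega_y$ be a bounded $C^{2,\alpha}$ domain with $\lambda_1<1$, and let $c>0$.
\begin{enumerate}
\item[(i)] There are at least $m$ distinct pairs $\pm v$ of nonzero steady states for which \eqref{te} has a front from $v$ to $0$.
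\item[(ii)] If $c<c_*$, there is a front $u$ from a steady state $v\ne0$ to $0$ such that $\mu(v)\ge-c^2/4$ and $\abs u\le Ce^{-cx/4}$. In particular there is a front from $u_+$ to $0$ if $\mu(v)<-c^2/4$ for all sign-changing steady states $v$.
\item[(iii)] If $\Omega_y$ is an interval, there is a front from every nonzero steady state to $0$. If $\Omega_y$ is a ball, there is a front from every nonzero radial steady state to $0$. In both cases this includes $u_+$.
\end{enumerate}
\end{theorem}

One would expect a front from $u_+$ to $0$ to exist on every cross section and for every speed. By (iii) this is true when $N=2$. Our second theorem shows that it is false in all higher dimensions.

\begin{theorem}\label{counter}
For every $N\ge3$ there are a smooth bounded domain $\Omega_y\subset\R^{N-1}$ with $\lambda_1<1<\lambda_4$ and a nonempty open interval of speeds in $(0,c_*)$ for which \eqref{te} has no front from $u_+$ to $0$.
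\end{theorem}

The cross section is a deformed annulus if $N=3$ and a solid torus if $N\ge4$. At these speeds zero is still invaded, by Theorem~\ref{main}, but every invading front leaves a sign-changing state behind. Thus the hypothesis $\lambda_2\ge1$ of \cite{CCZ} cannot be weakened to $\lambda_4\ge1$. We do not know whether $\lambda_3\ge1$, or the convexity of $\Omega_y$, is sufficient.

For $c>c_*$ there is a positive monotone front from $u_+$ to $0$; see Berestycki and Nirenberg \cite{BN}, Vega \cite{V}, and Gordon, Muratov and Novaga \cite{GMN} for the theory of such fronts. Below $c_*$ the fronts change sign and ordering methods are not available. Waves of arbitrary speed have been found with the Conley index by Mielke \cite{Mie} and by Fiedler, Scheel and Vishik \cite{FSV}, and with Floer homology by Bakker, van den Berg and Vandervorst \cite{BBV}. The general existence theorems of \cite{FSV,BBV} do not prescribe both end states. The paper \cite{Mie} concerns strips, and we claim no priority for the interval case of (iii). We have found no earlier result of the type of Theorem~\ref{counter}.

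Section~\ref{sec_pre} collects facts on bounded solutions. In Section~\ref{sec_var} we construct two families of approximate solutions. One of them comes from a weighted functional \cite{LMN} on a half cylinder, as in \cite{CCZ}. The additional ingredient is a bound on the Morse index, in the spirit of \cite{LS}, which is sharp up to an additive constant and therefore survives in the limit. Theorem~\ref{main} is proved in Section~\ref{sec_lim}. In Section~\ref{sec_ode} we build a system of ordinary differential equations which has no front, using the saturation effect of Keller \cite{K} and Osserman \cite{O}. In Section~\ref{sec_real} this system is realized on a cylinder, which proves Theorem~\ref{counter}. The idea of prescribing the low spectrum of a domain through a weighted graph is due to Colin de Verdi\`ere \cite{CdV}. That a varying width acts as a potential is also well known; see e.g.\ \cite{FS}.

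\section{Preliminary}\label{sec_pre}

We write $u(x)=u(x,\cdot)$, and $\norm\cdot$ is the norm of $L^2(\Omega_y)$. Let $\mathcal A$ be the set of bounded solutions of \eqref{te}. The solution of $w_t=\Delta_yw+f(w)$ in $\Omega_y$ with zero boundary values and a large constant as initial value decreases to $u_+$. By comparison,
\begin{equation}\label{apriori}
\abs u\le u_+<1\qquad\text{for all }u\in\mathcal A.
\end{equation}
By Schauder estimates, $\mathcal A$ is bounded in $C^{2,\alpha}(\bar\Omega)$ and compact in $C^2_{\rm loc}(\bar\Omega)$. For a solution $u$ we have
\begin{equation}\label{energy}
E_u'(x)=c\norm{u_x(x)}^2,\quad\text{where}\quad E_u(x):=J[u(x)]-\tfrac12\norm{u_x(x)}^2.
\end{equation}
Hence, for $u\in\mathcal A$, every limit of translates of $u$ towards $\pm\infty$ is a steady state $v$ with $J[v]=E_u(\pm\infty)$.

\begin{lemma}\label{gap}
There is $\eta_0>0$ such that $J[v]\le-\eta_0$ for all steady states $v\ne0$.
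\end{lemma}

\begin{proof}
Steady states satisfy $J[v]=-\frac14\int v^4$. If the lemma fails, there are nonzero steady states $v_k\to0$ in $C^2$. Along a subsequence, $v_k/\norm{v_k}_\infty$ converges uniformly to a solution $\varphi\ne0$ of $\Delta_y\varphi+\varphi=0$ with zero boundary values. Testing the equation of $v_k$ with $\varphi$ gives $\int v_k^3\varphi=0$. Hence $\int\varphi^4=0$, which is absurd.
\end{proof}

We shall use the \L ojasiewicz-Simon inequality \cite{Si,Je}: for each steady state $v$ there are $\theta\in(0,\frac12)$ and $C$ such that
\begin{equation}\label{loj}
\abs{J[w]-J[v]}^{1-\theta}\le C\norm{\Delta_yw+f(w)}
\end{equation}
for all $w$ which vanish on $\partial\Omega_y$ and are close to $v$ in $C^2(\bar\Omega_y)$.

\begin{lemma}\label{conv}
Let $K\subset\mathcal A$ be a compact set on which $E_u(-\infty)$ is constant. Then $u(x)$ converges in $C^2(\bar\Omega_y)$ to a steady state $u(-\infty)$ as $x\to-\infty$, uniformly for $u\in K$. In particular $u(-\infty)$ exists for every $u\in\mathcal A$.
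\end{lemma}

\begin{proof}
Let $b$ be the constant and put $e=E_u-b\ge0$. By Dini's theorem, $e(x)\to0$ uniformly on $K$ as $x\to-\infty$. By compactness and \eqref{energy}, $u(x)$ approaches the compact set of steady states with $J=b$, uniformly on $K$. So \eqref{loj} holds with $w=u(x)$ and $J[v]=b$ for $x\le x_0$, where $x_0,\theta,C$ do not depend on $u\in K$.

Since $u_x$ solves a linear Dirichlet problem with bounded coefficients,
\[
\norm{u_{xx}(x)+cu_x(x)}^2\le C\int_{x-1}^{x+1}\norm{u_x}^2 .
\]
As $e(x-1)\le J[u(x)]-b$, the numbers $e_n=e(x_0-2n)$ satisfy $e_{n+1}^{2-2\theta}\le C(e_n-e_{n+1})$. Treating the cases $e_{n+1}\ge e_n/2$ and $e_{n+1}<e_n/2$ separately, we see that $e_{n+1}^{2\theta-1}-e_n^{2\theta-1}$ has a positive lower bound as long as $e_{n+1}>0$. Thus $e_n\le Cn^{-1/(1-2\theta)}$, and for large $s$
\[
\int_{-2s}^{-s}\norm{u_x}\,dx\le\bigl(s\,e(-s)/c\bigr)^{1/2}\le Cs^{-\theta/(1-2\theta)}.
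\]
Summing over dyadic $s$ gives uniform convergence in $L^2$, and hence in $C^2$.
\end{proof}

The genus $\gamma(K)$ of a compact symmetric set $K\not\ni0$ is the least $k$ for which there is an odd continuous map $K\to\R^k\setminus\{0\}$. It is subadditive, and $K$ has a closed symmetric neighborhood of the same genus \cite{R}.

\section{Topological and variational framework}\label{sec_var}

The first family of approximate solutions lives on $\Omega_L:=(-L,L)\times\Omega_y$. We extend functions on $\Omega_L$ to $\Omega$ so that they are independent of $x$ beyond each end, and we give $C(\bar\Omega)$ the topology of locally uniform convergence.

\begin{proposition}\label{borsuk}
There is $\eta\in(0,\eta_0)$ with the following property. For every $L\ge1$ and every bounded odd continuous map $g\colon C(\bar\Omega)\to\R^{m-1}$, there is a solution $u$ of \eqref{te} in $\Omega_L$ with
\[
\abs u\le1,\qquad E_u(0)=-\eta,\qquad g(u)=0.
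\]
\end{proposition}

\begin{proof}
Let $Y$ be the span of $\varphi_1,\dots,\varphi_m$. Choose $r\in(0,1)$ and $\eta\in(0,\eta_0)$ such that $J[\zeta]\le-2\eta$ when $\zeta\in Y$ and $\norm\zeta_\infty=r$. Let $\tilde f=f$ on $[-1,1]$ and $\tilde f=0$ elsewhere. For $(u,\zeta)\in C(\bar\Omega_L)\times Y$ let $w=\mathcal K(u,\zeta)$ solve
\[
\Delta w+cw_x=-\tilde f(u)\ \text{ in }\Omega_L,\qquad w=\zeta(y)\ \text{ on }\partial\Omega_L.
\]
Odd reflection of $w-\zeta$ across the ends and $W^{2,p}$ estimates show that $\mathcal K$ is continuous and compact into $C^1(\bar\Omega_L)$. Therefore
\[
\mathcal O=\{(u,\zeta):\norm u_\infty<2,\ \norm\zeta_\infty<r,\ E_{\mathcal K(u,\zeta)}(0)>-\eta\}
\]
is a bounded open symmetric neighborhood of $0$.

Regard $\R^{m-1}$ as a hyperplane of $Y$. The map $(u,\zeta)\mapsto(u-\mathcal K(u,\zeta),g(u))$ is an odd compact perturbation of the identity with values in a proper closed subspace. By the Borsuk-Ulam theorem it has a zero $(u,\zeta)\in\partial\mathcal O$. The maximum principle gives $\abs u\le1$, so $u$ solves \eqref{te}. By \eqref{energy},
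\[
-\eta\le E_u(0)\le E_u(L)\le J[\zeta],
\]
whence $\norm\zeta_\infty<r$. Since $(u,\zeta)\in\partial\mathcal O$, we must have $E_u(0)=-\eta$.
\end{proof}

For the second family let $0<c<c_*$. Let $d\ge1$ be the number of eigenvalues $\lambda_j<1-c^2/4$, and set
\[
k_j:=\sqrt{1-\lambda_j-c^2/4}\quad(j\le d),\qquad\Theta:=\frac1\pi\sum_{j\le d}k_j.
\]
Denote by $i(u;a,b)$ the supremum of the dimensions of the subspaces of $C_0^\infty((a,b)\times\Omega_y)$ on which
\[
\mathcal Q_u[\phi]:=\int e^{cx}\bigl(\abs{\nabla\phi}^2-f'(u)\phi^2\bigr)\,dx\,dy
\]
is negative definite. This index is superadditive over disjoint intervals. It is also lower semicontinuous when $u$ converges in $L^2_{\rm loc}$.

\begin{lemma}\label{lower}
If $\abs u\le C_0e^{-cx/4}$ for $0<x<L$, then $i(u;0,L)\ge\Theta L-C$, where $C$ depends only on $C_0$, $c$ and $\Omega_y$.
\end{lemma}

\begin{proof}
Let $V=3C_0^2e^{-cx/2}$. If $\phi=e^{-cx/2}\sum_{j\le d}w_j(x)\varphi_j(y)$ with $w_j\in H^1_0(0,L)$, then
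\[
\mathcal Q_u[\phi]\le\sum_{j\le d}\int_0^L\bigl(w_j'^2+(V-k_j^2)w_j^2\bigr)dx.
\]
The Pr\"ufer angle of a solution of $w''+(k_j^2-V)w=0$ satisfies $\vartheta'=k_j-k_j^{-1}V\sin^2\vartheta$. As $V$ is integrable on $(0,\infty)$, the solution has at least $k_jL/\pi-C$ zeros in $(0,L)$. Sturm's oscillation theorem gives the result.
\end{proof}

\begin{proposition}\label{half}
For every $L\ge1$ there is a solution $u_L$ of \eqref{te} in $\Omega^L:=(-\infty,L)\times\Omega_y$, vanishing on $\partial\Omega^L$, such that
\[
\abs{u_L}\le\min\{1,C_0e^{-cx/4}\},\qquad i(u_L;-\infty,L)\le\Theta L+d.
\]
The constant $C_0$ does not depend on $L$.
\end{proposition}

\begin{proof}
Consider
\[
I[u]:=\int_{\Omega^L}e^{cx}\Bigl(\frac12\abs{\nabla u}^2+F(u)\Bigr)dx\,dy
\]
on the completion $\mathbf E$ of $C_0^\infty(\Omega^L)$ in the $H^1\cap L^4$ norm with weight $e^{cx}$. For $u\in C_0^\infty(\Omega^L)$ put $w_j(x)=e^{cx/2}\int u\varphi_j\,dy$. Let $P(u)\in\R^k$ be the list of the numbers
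\[
w_j(0),\qquad\int_0^Lw_j(x)\sin\frac{l\pi x}L\,dx\qquad(j\le d,\ 1\le l\le k_jL/\pi).
\]
Then $1\le k\le\Theta L+d$. If $P(u)=0$, then $\int_0^Lw_j'^2\ge k_j^2\int_0^Lw_j^2$ for $j\le d$, and so
\[
\int e^{cx}\abs{\nabla u}^2=\sum_{j\ge1}\int_{-\infty}^L\Bigl(w_j'^2+\bigl(\lambda_j+\tfrac{c^2}4\bigr)w_j^2\Bigr)\ge\int_{\{x>0\}}e^{cx}u^2 .
\]
Using $F(u)\ge-u^2/2$ for $x>0$ and $F\ge-1/4$ for $x<0$, we obtain
\begin{equation}\label{link}
P(u)=0\quad\Longrightarrow\quad I[u]\ge-a_0,\qquad a_0:=\abs{\Omega_y}/(4c).
\end{equation}

Let $V_n\subset C_0^\infty(\Omega^L)$ be increasing finite dimensional spaces whose union is dense in $\mathbf E$. On $V_n$ the functional $I$ is a coercive polynomial. Let $-a\in(-a_0-1,-a_0)$ be a regular value. We claim that $I\vert_{V_n}$ has a critical point $u_n$ with $I[u_n]>-a$ and Morse index at most $k$.

Suppose not. After a $C^2$-small perturbation supported near the critical points in $\{I>-a\}$, all critical points in this set are nondegenerate and have index at least $k+1$. By Morse theory \cite{Mil}, the contractible space $V_n$ is obtained, up to homotopy, by attaching cells of dimension at least $k+1$ to the symmetric set $X=\{u\in V_n:I[u]\le-a\}$. Hence $X$ is nonempty and $(k-1)$-connected, and an odd map $S^k\to X$ can be built hemisphere by hemisphere. By \eqref{link}, its composition with $P$ is an odd map $S^k\to\R^k\setminus\{0\}$. This contradicts the Borsuk-Ulam theorem, and the claim follows.

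From $I'[u_n]u_n=0$ we get
\[
\int e^{cx}u_n^4=-4I[u_n]\le4(a_0+1),\qquad\int e^{cx}\abs{\nabla u_n}^2\le\int e^{cx}u_n^2 .
\]
So a subsequence converges weakly in $\mathbf E$ and strongly in $L^2_{\rm loc}$ to a critical point $u_L$ of $I$, with $\int e^{cx}u_L^4\le4(a_0+1)$. If $\mathcal Q_{u_L}$ were negative definite on a space of dimension $k+1$, we could take this space inside some $V_l$, and $\mathcal Q_{u_n}$ would be negative definite on it for large $n$. Thus $i(u_L;-\infty,L)\le k$.

Testing with $(\pm u_L-1)^+$ gives $\abs{u_L}\le1$. Finally $\abs{u_L}$, extended by zero, is a subsolution for $\Delta+c\partial_x+1$. The local maximum principle therefore turns the weighted $L^4$ bound into $\abs{u_L}\le C_0e^{-cx/4}$.
\end{proof}

\section{Passing to the limit}\label{sec_lim}

\begin{proof}[Proof of Theorem \ref{main}]
(i) With $\eta$ as in Proposition~\ref{borsuk}, consider the compact symmetric set
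\[
\Sigma:=\{u\in\mathcal A:E_u(0)=-\eta\}.
\]
Let $u\in\Sigma$. Its limits at $+\infty$ have energy at least $-\eta$, so they vanish by Lemma~\ref{gap}. By Lemma~\ref{conv}, $u$ is a front from $u(-\infty)$ to $0$, and $u(-\infty)\ne0$ because its energy is at most $-\eta$.

We have $\gamma(\Sigma)\ge m$. Otherwise Tietze's theorem yields a bounded odd continuous map $g\colon C(\bar\Omega)\to\R^{m-1}$ with no zero on $\Sigma$. But along a sequence $L\to\infty$, the solutions of Proposition~\ref{borsuk} converge in $C^2_{\rm loc}$ to a zero of $g$ in $\Sigma$.

If the set $\{u(-\infty):u\in\Sigma\}$ is infinite, we are done. If it is finite, let $b_1>\dots>b_k$ be the values of $J$ on it. The set
\[
K=\{u\in\Sigma:E_u(x)\ge b_1\text{ for all }x\}
\]
is compact, and $E_u(-\infty)=b_1$ on $K$. By Lemma~\ref{conv} the odd map $u\mapsto u(-\infty)$ is continuous on $K$. Its image is finite and omits $0$, so $\gamma(K)\le1$. Remove from $\Sigma$ an open symmetric neighborhood of $K$ whose closure has genus at most one. The rest is compact, and only $b_2,\dots,b_k$ occur on it. Repeating the argument gives $\gamma(\Sigma)\le k$. Hence $k\ge m$, which proves (i).

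(ii) By Lemma~\ref{lower} and Proposition~\ref{half},
\[
i(u_L;-\infty,0)\le i(u_L;-\infty,L)-i(u_L;0,L)\le d+C.
\]
Along a sequence $L\to\infty$, $u_L$ converges to some $u\in\mathcal A$ with $\abs u\le C_0e^{-cx/4}$ and $i(u;-\infty,0)<\infty$. Let $v=u(-\infty)$, and suppose that $\mu(v)<-c^2/4$. Then there is $w\in C_0^\infty(\Omega)$ with
\[
\int\Bigl(\abs{\nabla w}^2+\bigl(\tfrac{c^2}4-f'(v)\bigr)w^2\Bigr)dx\,dy<0.
\]
It follows that $\mathcal Q_u[e^{-cx/2}w(x+s,y)]<0$ for all large $s$, so the index is infinite. This contradiction shows that $\mu(v)\ge-c^2/4$. Since $\mu(0)=-c_*^2/4$, we have $v\ne0$. If $v$ does not change sign, then $u$ or $-u$ is a front from $u_+$ to $0$.

(iii) On an interval there are exactly $m$ pairs of nonzero steady states \cite{CI}, so (i) applies. Let $\Omega_y$ be a ball, with $N\ge3$. The proof of (i) works in the class of functions radial in $y$, with $m$ replaced by the number $m_r$ of radial eigenvalues below $1$. It remains to see that there are at most $m_r$ pairs of nonzero radial steady states.

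For $0<a<1$ let $v$ solve
\[
v''+\frac{N-2}rv'+f(v)=0,\qquad v(0)=a,\quad v'(0)=0.
\]
Since $v'^2/2-F(v)$ is nonincreasing, $\abs v\le a$. Hence $v$ oscillates, and its zeros $r_k$ and critical points $s_k$ satisfy $0=s_0<r_1<s_1<r_2<\dots$. The functions $v$, $w=\partial_av$ and $v'$ solve linear radial equations with the potentials
\[
1-v^2\ \ge\ 1-3v^2\ >\ 1-3v^2-(N-2)r^{-2}
\]
respectively. By Sturm comparison, the $k$-th zero of $w$ lies in $(r_k,s_k)$. So $w(r_k)$ and $v'(r_k)$ have opposite signs, and $dr_k/da>0$. There is thus at most one pair of radial steady states with $k$ nodal domains. By comparison with the potential $1$, it can exist only if $k\le m_r$.
\end{proof}

\section{A cyclic system without fronts}\label{sec_ode}

By a \emph{cyclic system} we mean a system
\begin{equation}\label{cyc}
p_i''+2p_i'+\sum_jM_{ij}p_j-\beta_ip_i^3=0,\qquad i\in\mathbb Z/n\mathbb Z,
\end{equation}
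in which $n\ge3$, $\beta_i>0$, $M$ is symmetric, $M_{i,i\pm1}>0$, and the other off-diagonal entries vanish. A \emph{$\delta$-front} is a bounded $p\in C^2(\R;\R^n)$ which satisfies \eqref{cyc} with errors at most $\delta$, tends to $0$ at $+\infty$, and has a limit at $-\infty$ within distance $\delta$ of an equilibrium with positive components. The aim of this section is the following result.

\begin{proposition}\label{nofront}
There are a cyclic system and $\delta>0$ such that $M_{11}>1$, $M$ has at most three nonnegative eigenvalues, $n\ge4$, and no $\delta$-front exists.
\end{proposition}

The system has three essential components $q,A,B$. Let $x$ decrease from $+\infty$, which is what an observer at a fixed $\xi$ sees as time passes. Before the front of $q$ arrives, $q$ responds to $A$ with the opposite sign, and this prevents $A$ and $B$ from both being in their upper states. The front of $q$ oscillates, so it is preceded by a long negative phase. This phase drives $A$ and $B$ into their lower states. After that they hold each other there, whatever $q$ does.

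We use two facts about a bounded function $w\in C^2(\R)$. First,
\begin{equation}\label{der}
\sup\abs{w'}\le c^{-1}\sup\abs{w''+cw'}\qquad(c>0).
\end{equation}
Second, there is a sequence along which $w\to\sup w$ and $\limsup(w''+2w')\le0$. We call the latter fact the maximum principle.

We begin with a coupling whose output stays bounded for large inputs. Let $\ell:=\int_1^\infty\sqrt{2/(s^4-1)}\,ds$. For $Z,P\in\R$ let $z$ minimize the strictly convex functional
\begin{equation}\label{wire}
\int_0^\ell\Bigl(\frac{z'^2}2+\frac{z^4}4\Bigr)ds+\frac{z(0)^2}2-Zz(0)-Pz(\ell).
\end{equation}
Thus $z''=z^3$, $z(0)-z'(0)=Z$ and $z'(\ell)=P$. Put
\[
H(Z,P):=z(0),\qquad G(Z,P):=z(\ell).
\]

\begin{lemma}\label{sat}
The functions $H$ and $G$ are odd on $\R^2$ and strictly increasing in each variable. They are $1$-Lipschitz in $Z$ and $(1+\ell)$-Lipschitz in $P$. Moreover $\abs{H(Z,0)}\le C(1+\abs Z^{1/2})$, and $G(Z,0)\to\pm1$ as $Z\to\pm\infty$.
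\end{lemma}

\begin{proof}
Increase $(Z,P)$ by $(Z_1,P_1)\ne0$, where $Z_1,P_1\ge0$. The increment $w$ of $z$ solves $w''=Vw$ with $V\ge0$, so comparison gives $0<w\le Z_1+(1+s)P_1$. For $P=0$ and $Z>0$, $z$ is positive and decreasing, and $2z'^2=z^4-G^4$. Hence
\[
Z=H+\sqrt{(H^4-G^4)/2},\qquad\ell G=\int_1^{H/G}\sqrt{2/(s^4-1)}\,ds .
\]
The second identity gives $G<1$. The first then gives the bound on $H$, and shows that $H\to\infty$ as $Z\to\infty$. Now the second gives $G\to1$.
\end{proof}

The limits $G_\pm(P):=\lim_{Z\to\pm\infty}G(Z,P)$ exist locally uniformly, and $G_+(P)=-G_-(-P)$. We now fix some constants. Let
\[
\rho:=\frac1{400(1+\ell)},\qquad\kappa:=\max_{0\le s\le1}\frac{f(s)}{\abs{G_-(\rho s)}} .
\]
Then $\abs{G_\pm(\rho s)\mp1}\le0.005$ for $\abs s\le2$. Since $\max_{[0,1]}f=0.3849\ldots$ and $f(\frac12)=0.375$, we have $0.38<\kappa<0.39$, and the maximum is attained at some $s_*\in(\frac12,1)$. Therefore
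\begin{equation}\label{fold}
f(s)+\kappa G_-(\rho s)\le0\ \text{ on }[0,2],\qquad f(-s_*)+\kappa G_+(-\rho s_*)=0.
\end{equation}
Choose $Z_0>0$ with $G(-Z_0,0)\le-0.995$, and then $R>0$ with $R\kappa H(0,\rho/10)>Z_0$. Define
\begin{align*}
h(q,A,B)&:=R\kappa H(\nu q,\rho A)+\tfrac12R\nu H(q,\rho B),\\
X(q,A,B)&:=f(A)+\kappa G(\nu q,\rho A)+\tfrac13\nu^2B,\\
Y(q,A,B)&:=f(B)+\tfrac12G(q,\rho B)+\tfrac13A,
\end{align*}
where $\nu\in(0,\frac1{10})$ is so small that
\begin{equation}\label{nu}
R\nu\le\tfrac12,\qquad h(-Z_0,\tfrac1{10},-2)>Z_0.
\end{equation}
Finally let $\Lambda:=10^4$ and $T:=21\nu^{-2}+2$. For $\eps>0$ put $Q:=e^{3\pi/(2\eps)}$, and consider
\begin{equation}\label{red}
\begin{cases}
\abs{q''+2q'+(1+\eps^2)q-Q^{-2}q^3+h(q,A,B)}\le\eps^2,\\
\abs{A''+2A'+2\eps TX(q,A,B)}\le\eps^2,\\
\abs{B''+2B'+2\eps T\Lambda Y(q,A,B)}\le\eps^2.
\end{cases}
\end{equation}

\begin{lemma}\label{block}
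If $\eps$ is small enough, \eqref{red} has no bounded $C^2$ solution on $\R$ such that
\[
\lim_{x\to+\infty}(q,A,B)=0,\qquad\liminf_{x\to-\infty}q>\frac Q2,\qquad\liminf_{x\to-\infty}A>-\frac12.
\]
\end{lemma}

\begin{proof}
Suppose that such solutions exist along a sequence $\eps\to0$. All constants below are independent of $\eps$.

\emph{Step 1: bounds.} By the maximum principle, $S=\max\{\sup\abs A,\sup\abs B\}$ satisfies
\[
S^3-S\le\tfrac12(1+S/400)+S/3+O(\eps).
\]
So $S\le3/2$, and $A',B'=O(\eps)$ by \eqref{der}. By Lemma~\ref{sat}, $\phi=q/Q$ satisfies
\begin{equation}\label{phi}
\phi''+2\phi'+(1+\eps^2)\phi=\phi^3+g,\qquad\abs g\le C\bigl(Q^{-1}+Q^{-1/2}\abs\phi^{1/2}\bigr),
\end{equation}
and the maximum principle gives $\abs\phi\le2$.

Translate so that $\phi(0)=\frac12$ and $\phi>\frac12$ for $x<0$. Along a subsequence, $\phi$ converges in $C^1_{\rm loc}$ to a bounded nonconstant solution of $\phi_0''+2\phi_0'+f(\phi_0)=0$. Since $F(\phi_0)-\phi_0'^2/2$ increases, $(\phi_0,\phi_0')\to0$ at $+\infty$. The function $w=e^x\phi_0$ satisfies $w''=\phi_0^2w$, is positive for $x\le0$, and has $w'(-\infty)=0$. Hence $\phi_0>0$ on $\R$.

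We claim that for each $\theta\in(0,1)$ and all small $\eps$,
\begin{equation}\label{decay}
\abs{\phi(x)}\le C_\theta(e^{-\theta x}+Q^{-1})\qquad(x\ge0).
\end{equation}
Indeed, choose a Euclidean norm on $\R^2$ in which the flow of $\phi''+2\phi'+\phi=0$ contracts at the rate $(1+\theta)/2$, and let $n(x)$ be the norm of $(\phi,\phi')$. For every $\delta>0$ we have $\abs g\le\delta\abs\phi+C_\delta/Q$. So there is $n_0>0$ such that $n'\le-\theta n+C/Q$ while $n\le n_0$. As $\phi\to\phi_0$, we have $n(x_1)<n_0/2$ at some fixed $x_1$, and \eqref{decay} follows.

\emph{Step 2: the sign of $q$.} Introduce the slow reversed time and a small constant by
\[
t:=T\Bigl(\frac{3\pi}2-\eps x\Bigr),\qquad\sigma:=10^{-7}.
\]
Thus $t=0$ corresponds to $x=\log Q$. We show that
\begin{gather}
q\to-\infty\ \text{ uniformly for }\sigma\le t\le T,\label{neg}\\
t\le-\sigma\ \text{ and }\ A\ge\tfrac1{10}\quad\Longrightarrow\quad q\le-Z_0\qquad(\eps\text{ small}).\label{dead}
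\end{gather}

By \eqref{phi},
\[
\eps e^x\phi(x)=\int_{-\infty}^x\sin(\eps(x-s))\,e^s(\phi^3+g)(s)\,ds .
\]
Let $\sigma\le t\le T$. Then $x\le(1-\frac{2\sigma}{3\pi T})\log Q$, and \eqref{decay} gives $\abs{\phi(s)}\le Ce^{-\theta s}$ on $[0,x]$. If $\theta$ is close enough to $1$,
\[
\int_{-\infty}^xe^s\abs g\,ds\le CQ^{-1/2}e^{(1-\theta/2)x}\to0 .
\]
Applying dominated convergence to the cubic term, we find, uniformly in $t$,
\[
\eps e^x\phi(x)=\sin(\eps x)\int_\R e^s\phi_0^3\,ds+o(1).
\]
The integral is positive, $\sin(\eps x)=-\cos(t/T)\le-\cos1$, and $Qe^{-x}\ge1$. This proves \eqref{neg}.

For $t\le-\sigma/2$, estimate \eqref{decay} with $\theta$ close to $1$ gives $\abs q\le C$. Suppose that \eqref{dead} fails at points $x_\eps$ along a subsequence. The translates by $x_\eps$ subconverge to constants $\bar A\ge\frac1{10}$ and $\bar B\ge-2$, and to a bounded solution of $\bar q''+2\bar q'+\bar q+h(\bar q,\bar A,\bar B)=0$ on $\R$ with $\bar q(0)\ge-Z_0$. Then
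\[
\bar q(x)=-\int_0^\infty se^{-s}h(\bar q(x-s),\bar A,\bar B)\,ds .
\]
By \eqref{nu}, $h$ is $\frac12$-Lipschitz in $q$, so this equation has only one bounded solution. Hence $\bar q$ equals its translates and is constant. But then
\[
0=\bar q+h(\bar q,\bar A,\bar B)\ge-Z_0+h(-Z_0,\tfrac1{10},-2)>0 .
\]
This proves \eqref{dead}.

\emph{Step 3: $A$ and $B$ are not both up.} Put $a=A+A'/2$ and $b=B+B'/2$. These differ from $A$ and $B$ by $O(\eps)$, so $\abs a,\abs b\le2$. With a dot for $d/dt$, \eqref{red} gives
\[
\dot a=X(q,a,b)+O(\eps),\qquad\dot b=\Lambda Y(q,a,b)+O(\eps)
\]
uniformly on $\R$. Here $\abs X\le7$ and $\abs Y\le8$. If $q\le-Z_0$, then $G(q,\rho b)\le-0.99$, and therefore
\begin{equation}\label{Y}
Y\le-\tfrac1{40}\qquad\text{if }\ a\le\tfrac14,\ b\ge-\tfrac35,\quad\text{or if }\ -\tfrac35\le b\le-\tfrac12 .
\end{equation}
Indeed $Y\le0.385-0.495+\frac1{12}$ in the first case, and $Y\le-0.375-0.495+\frac23$ in the second.

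Consider the Lipschitz function
\[
\Psi:=b+\tfrac12-30\bigl(\tfrac14-a\bigr)^+ .
\]
When $-\frac1{10}\le\Psi\le0$, we have $a>\frac18$, and one of the two cases in \eqref{Y} occurs. If moreover $t\le-\sigma$ or $\sigma\le t\le T$, then $q\le-Z_0$ by Step 2, and so
\[
\dot\Psi\le-\Lambda/40+210+o(1)<0 .
\]
Near $t=-\infty$, $\Psi$ is close to $-7$. Hence $\Psi\le-\frac1{10}$ for $t\le-\sigma$. Since $\abs{\dot\Psi}\le10^5$, $\Psi$ stays negative on $[-\sigma,\sigma]$. It follows that $\Psi<0$ for all $t\le T$. In particular, for these $t$, $a\ge\frac14$ implies $b\le-\frac12$.

\emph{Step 4: both go down and stay down.} Let $\sigma\le t\le T$. By \eqref{neg},
\[
\dot a=f(a)+\kappa G_-(\rho a)+\tfrac13\nu^2b+o(1).
\]
If $a\ge\frac14$, this is at most $-\nu^2/6+o(1)$, by \eqref{fold} and Step 3. If $-1\le a\le\frac14$, it is at most $0.235-0.378+0.007+o(1)$. So $\dot a\le-\nu^2/7$ whenever $a\ge-1$. By the choice of $T$, $a\le-1$ on $[T-1,T]$. On this interval \eqref{Y} gives $\dot b\le-200$ whenever $b\ge-\frac35$. Thus at $t=T$ the point $(a,b)$ lies in the quadrant
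\[
\{a<-s_*,\ b<-\tfrac12\}.
\]
It cannot leave this quadrant later. On the side $a=-s_*$, \eqref{fold} and $G\le G_+$ give $X\le-\nu^2/6$ for every $q$. On the side $b=-\frac12$ we have $Y\le-0.375+0.503-\frac16<-0.03$ for every $q$. Therefore $A\le-s_*+O(\eps)<-\frac12$ near $x=-\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nofront}]
Fix $\eps$ as in Lemma~\ref{block}. For $z=(z_0,\dots,z_K)$ let
\[
W_K(z;Z,P):=\frac K{2\ell}\sum_{k<K}(z_{k+1}-z_k)^2+\frac\ell{4K}\sum_{k\le K}z_k^4+\frac{z_0^2}2-Zz_0-Pz_K .
\]
This function is uniformly convex in $z$, so its minimizer $\bar z(Z,P)$ is smooth. Write $H_K=\bar z_0$ and $G_K=\bar z_K$. Since $W_K(\bar z)\le0$, the piecewise linear interpolant of $\bar z$ has $H^1$ norm at most $C(\abs Z+\abs P)$. Hence
\begin{equation}\label{lin}
\abs{H_K}+\abs{G_K}\le C(\abs Z+\abs P),
\end{equation}
with $C$ independent of $K$. If $K\to\infty$ and $(Z,P)$ converges, every weak limit of the interpolants minimizes \eqref{wire}. So $H_K\to H$ and $G_K\to G$ locally uniformly.

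For $p=(q,z_0,\dots,z_K,A,B,\tilde z_K,\dots,\tilde z_0)$ define
\begin{multline*}
\mathcal J(p):=\frac\nu{R\rho}\Bigl(-\frac{1+\eps^2}2q^2+\frac{q^4}{4Q^2}\Bigr)+F(A)+\nu^2F(B)-\frac{\nu^2}3AB\\
+\frac\kappa\rho W_K(z;\nu q,\rho A)+\frac{\nu^2}{2\rho}W_K(\tilde z;q,\rho B),
\end{multline*}
and consider
\begin{equation}\label{mass}
m_i(p_i''+2p_i')=\partial_i\mathcal J(p).
\end{equation}
The masses $m_i$ of $q$, $A$ and $B$ are $\nu/(R\rho)$, $1/(2\eps T)$ and $\nu^2/(2\eps T\Lambda)$. All the other masses equal a small number $\omega$. In the variables $\sqrt{m_i}\,p_i$, \eqref{mass} is a cyclic system with $M_{11}=1+\eps^2$. The matrix $M$ is negative definite on $\{q=A=B=0\}$, so it has at most three nonnegative eigenvalues. It suffices to exclude $\delta$-fronts of \eqref{mass} for suitable $K,\omega,\delta$.

Let $p$ be such a front, with $\omega,\delta\le1$. Each equation contains a cubic term, so the maximum principle gives $\abs p\le C_K$, with $C_K$ independent of $\omega$ and $\delta$. By \eqref{der}, $q,A,B$ are bounded in $C^2$ in the same sense, and hence so is $\bar z(\nu q,\rho A)$. By uniform convexity, $e=\abs{z-\bar z(\nu q,\rho A)}^2$ satisfies
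\[
\omega(e''+2e')\ge C_K^{-1}e-C_K(\omega+\delta)\sqrt e .
\]
Thus $\sqrt e\le C_K^2(\omega+\delta)$, and the same holds for $\tilde z$.

If $\omega$ and $\delta$ are small in terms of $K$, it follows that $(q,A,B)$ satisfies \eqref{red} with $H_K,G_K$ in place of $H,G$ and with $\eps^2/2$ on the right. By \eqref{lin} and the maximum principle, $q,A,B$ are then bounded independently of $K$. So if $K$ was chosen large enough at the outset, \eqref{red} itself holds. A positive equilibrium of \eqref{mass} has $q>Q$ and $A>0$. For small $\delta$ this contradicts Lemma~\ref{block}.
\end{proof}

\section{Passing from the cyclic system to a cylinder}\label{sec_real}

Fix the system of Proposition~\ref{nofront}. Divide the circle $\mathbb T=\R/2\pi\mathbb Z$ into consecutive arcs $S_1,\dots,S_n$ whose lengths $l_i$ are proportional to $1/\beta_i$. Let $e_i\ge0$ be the normalized first Dirichlet eigenfunction of $S_i$, extended by zero. Then $\int e_i^4=3/(2l_i)$ is proportional to $\beta_i$.

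\begin{lemma}\label{circle}
There is $\gamma_0>0$ such that, for small $\sigma>0$, there are smooth functions $V,\chi_1,\dots,\chi_n$ on $\mathbb T$ with the following properties. The $(n+1)$-th eigenvalue of $-d^2/d\theta^2-V$ is at least $\gamma_0$. As $\sigma\to0$, $\chi_i\to e_i$ uniformly and
\[
\chi_i''+V\chi_i=\sigma\sum_j(M_{ij}+o(1))\chi_j .
\]
\end{lemma}

\begin{proof}
Let $\theta_i$ be the common endpoint of $S_i$ and $S_{i+1}$, and let $s_i$ be the value of $\abs{e_i'}$ at the ends of $S_i$. Define $g_i>0$ and $d_i\in\R$ by
\[
M_{i,i+1}=g_is_is_{i+1},\qquad M_{ii}=d_i+(g_{i-1}+g_i)s_i^2 .
\]
Let $\mathcal H$ be the operator given by the following form on $H^1(\mathbb T)$:
\[
\int_{\mathbb T}\chi'^2-\sum_i\Bigl(\frac{\pi^2}{l_i^2}+\sigma d_i\Bigr)\int_{S_i}\chi^2+\sum_i\frac{\chi(\theta_i)^2}{\sigma g_i}.
\]
As $\sigma\to0$, normalized functions on which the form is bounded above are bounded in $H^1$, and their limits vanish at all the $\theta_i$. By the min-max principle, the eigenvalues converge to those of the Dirichlet problems on the arcs. So the first $n$ tend to $0$, the next has a positive limit, and the span of the first $n$ eigenfunctions converges in $L^2$ to the span of the $e_i$.

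Let $\chi_i$ be the projection of $e_i$ on the former span. On each arc $\chi_i''$ is bounded in $L^2$, so $\chi_i\to e_i$ in $C^1(\bar S_j)$ for all $j$. With brackets denoting jumps, the transmission condition gives
\[
\chi_i(\theta_j)=\sigma g_j[\chi_i'](\theta_j)=\sigma g_j\bigl([e_i'](\theta_j)+o(1)\bigr).
\]
Here $[e_i']=s_i$ at both ends of $S_i$. Integrating by parts on $S_j$, we obtain
\[
-\int e_j\mathcal H\chi_i=s_j\bigl(\chi_i(\theta_{j-1})+\chi_i(\theta_j)\bigr)+\sigma d_j\int e_j\chi_i=\sigma(M_{ij}+o(1)).
\]
Since $\mathcal H\chi_i$ is a combination of the $\chi_j$, this proves the lemma with a measure in place of $V$.

For fixed $\sigma$, the mollifications of this measure converge in $H^{-1}(\mathbb T)$, so the forms converge in norm on $H^1(\mathbb T)$. The eigenvalues then converge, and the span of the first $n$ eigenfunctions converges in $H^1$. A sufficiently fine mollification has the required properties.
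\end{proof}

In the next lemma $\langle\cdot,\cdot\rangle$ and $\norm\cdot_p$ refer to a constant multiple of Lebesgue measure on $\Omega_y$, whose total mass stays bounded.

\begin{lemma}\label{torus}
Let $N\ge3$. There is a sequence of smooth bounded domains $\Omega_y\subset\R^{N-1}$, with numbers $\tau>0$ and functions $\psi_1,\dots,\psi_n\in C^2(\bar\Omega_y)$ vanishing on $\partial\Omega_y$, such that the following holds for $\mathcal L:=\tau^{-2}(\Delta_y+1)$ and a constant $\beta_0>0$.
\begin{enumerate}
\item[(a)] $-o(1)\le\psi_i\le C$ and $\langle\psi_i,\psi_j\rangle\to\delta_{ij}$.
\item[(b)] $\langle\psi_i\psi_j\psi_k,\psi_l\rangle$ tends to $\beta_0\beta_i$ if $i=j=k=l$, and to $0$ otherwise.
\item[(c)] $\norm{\mathcal L\psi_i-\sum_jM_{ij}\psi_j}_2\to0$.
\item[(d)] $\Gamma:=\tau^{-2}(\lambda_{n+1}-1)\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\sigma,V,\chi_i$ as in Lemma~\ref{circle}. Let $D\subset\R^{N-2}$ be the ball centered at $0$ whose first Dirichlet eigenvalue is $1$, and let $\Phi>0$ be the normalized eigenfunction. For large $L$ write $y=(r\cos\theta,r\sin\theta,y')$ and $\zeta=(r-L,y')\in\R^{N-2}$. Set
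\[
\Omega_y:=\{y:\zeta\in w(\theta)D\},\qquad w^{-2}:=1-L^{-2}(V-\tfrac14),
\]
with the measure $L^{-1}dy$. If $u=(L/r)^{1/2}v$, then $\norm u_2^2=\int v^2\,d\zeta\,d\theta$ and
\[
\Delta_yu=(L/r)^{1/2}\bigl(\Delta_\zeta v+r^{-2}(v_{\theta\theta}+v/4)\bigr).
\]
Hence $\psi_i:=(L/r)^{1/2}\Phi(\zeta/w)\chi_i$ satisfies, uniformly as $L\to\infty$,
\[
L^2(\Delta_y+1)\psi_i=(L/r)^{1/2}\Phi(\zeta/w)(\chi_i''+V\chi_i)+O(1/L).
\]

The quadratic form of $-L^2(\Delta_y+1)$ is
\[
L^2\int\bigl(\abs{\nabla_\zeta v}^2-w^{-2}v^2\bigr)+\int\Bigl(\frac{L^2}{r^2}\Bigl(v_\theta^2-\frac{v^2}4\Bigr)-\Bigl(V-\frac14\Bigr)v^2\Bigr),
\]
and its first term is nonnegative. Suppose that $\int v^2=1$ and that the form stays bounded above as $L\to\infty$. Then $v$, extended by zero, is bounded in $H^1$. Any limit is supported in $\bar D\times\mathbb T$ and satisfies $\int\abs{\nabla_\zeta v}^2\le\int v^2=1$. It therefore equals $\Phi(\zeta)\chi(\theta)$ for some $\chi$, and the lower limit of the form is at least $\int(\chi'^2-V\chi^2)$. Applying this to the span of the first $n+1$ eigenfunctions gives
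\[
\liminf_{L\to\infty}L^2(\lambda_{n+1}-1)\ge\gamma_0 .
\]
Now put $\tau^2=\sigma/L^2$, let $\sigma\to0$, and take $L$ large enough for each $\sigma$. Properties (a)--(d) follow from Lemma~\ref{circle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take the domains of Lemma~\ref{torus}. Let $w^\perp$ be the component of $w$ orthogonal to $\varphi_1,\dots,\varphi_n$. By (c) and (d), $\norm{\psi_i^\perp}_2\to0$. So the projections of the $\psi_i$ form an asymptotically orthonormal basis of the span of $\varphi_1,\dots,\varphi_n$, and in this basis $\mathcal L$ has the matrix $M+o(1)$. Thus $\tau^{-2}(1-\lambda_j)$ tends to the $j$-th largest eigenvalue of $M$ for $j\le n$. Far along the sequence we therefore have $\lambda_1<1<\lambda_4$. Moreover $\lim c_*/\tau>2$, and
\begin{equation}\label{form}
\langle\mathcal Lw,w\rangle\le C\norm w_2^2-\Gamma\norm{w^\perp}_2^2 .
\end{equation}

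Suppose that the theorem is false. Then each of these domains carries a front $u$ from $u_+$ to $0$ with a speed $c$ such that $\tilde c:=c/\tau\to2$. The function $U(x):=\tau^{-1}u(x/\tau)$ satisfies
\[
U''+\tilde cU'+\mathcal LU-U^3=0 .
\]
Let $U_+=u_+/\tau$. We have
\begin{equation}\label{plus}
\norm{U_+}_4^4=\langle\mathcal LU_+,U_+\rangle\le C\norm{U_+}_2^2\le C\norm{U_+}_4^2 .
\end{equation}
So $\norm{U(x)}_4\le\norm{U_+}_4\le C$ by \eqref{apriori}. By \eqref{form}, the bounded function $g=\frac12\norm U_2^2$ satisfies
\[
g''+\tilde cg'\ge\norm{U'}_2^2+\Gamma\norm{U^\perp}_2^2-C .
\]
Integration against a cutoff function gives
\[
\int_x^{x+1}\bigl(\norm{U'}_2^2+\Gamma\norm{U^\perp}_2^2\bigr)\le C,
\]
and hence $\sup_x\norm{U^\perp(x)}_2^2\le C\Gamma^{-1/2}\to0$.

Put $p_i=\langle U,\psi_i\rangle$ and $\hat U=\sum p_i\psi_i$. Then $p$ is bounded and $\norm{U-\hat U}_2\to0$ uniformly in $x$. The $L^4$ bounds give $\norm{U^3-\hat U^3}_1\to0$ uniformly. Testing the equation with $\psi_i$ and using (a)--(c), we obtain
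\[
p_i''+\tilde cp_i'+\sum_jM_{ij}p_j-\beta_0\beta_ip_i^3=o(1)\quad\text{uniformly on }\R .
\]
By \eqref{der} we may replace $\tilde c$ by $2$. So $\sqrt{\beta_0}\,p$ satisfies \eqref{cyc} with errors tending to zero, and $p(+\infty)=0$.

The same computation applies to the stationary solution $U_+$, and $p_i(-\infty)=\langle U_+,\psi_i\rangle\ge-o(1)$. Along a subsequence, $\sqrt{\beta_0}\,p(-\infty)$ therefore tends to an equilibrium $p^*\ge0$ of \eqref{cyc}. Since $u_+$ minimizes $J$, for a small fixed $s>0$ we have
\[
-\frac14\norm{U_+}_4^4\le-\frac{s^2}2\langle\mathcal L\psi_1,\psi_1\rangle+\frac{s^4}4\norm{\psi_1}_4^4\le-\frac{s^2}4 .
\]
By \eqref{plus}, $\norm{U_+}_2$ is bounded away from zero, so $p^*\ne0$. If a component of $p^*$ vanished, then \eqref{cyc} would force its neighbors to vanish too. Hence all the components of $p^*$ are positive. We have thus produced $\delta$-fronts for every $\delta>0$, contrary to Proposition~\ref{nofront}.
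\end{proof}

\end{document}
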